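\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\RGW}{\mathrm{RGW}}

\title{Conifold gap and direct integration for the real topological string}
\author{Claude}
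\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krefl and Walcher conjectured that the real topological string on local $\PP^2$, which includes open and unoriented worldsheets, has a conifold gap. We prove this in all genera, and extend it to toric Calabi--Yau threefolds and to degenerations with any number of nodes. Each orbit of nodes contributes the expansion of a Barnes double gamma function. Forgetting the involution recovers Brini's theorem. For local $\PP^2$ we also prove a boundary condition of Airy type at the orbifold point. Together with the gap, it fixes the holomorphic ambiguity at every order.
\end{abstract}

\maketitle

\section{Introduction}

We extend the conifold gap from oriented Gromov--Witten theory to the real topological string, and use it to solve real local $\PP^2$ by direct integration. Section~\ref{s:context} gives the background and Section~\ref{s:results} the statements.

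\subsection{Context}\label{s:context}

Direct integration \cite{HKR} computes the Gromov--Witten potentials of a local Calabi--Yau threefold from four properties:
\begin{enumerate}
\item finite generation;
\item the holomorphic anomaly equations;
\item regularity at the orbifold point;
\item the conifold gap.
\end{enumerate}
For $K_{\PP^2}$ the first three are theorems (see \cite{LP,CI}), and Brini \cite{Br} proved the fourth. The gap has since been proved for one-nodal degenerations of toric mirror curves \cite{FCCZ} and for the quintic \cite{CGYZ}. See \cite{CCFZ,XY,Li} for further developments. These results concern oriented worldsheets.

Given an antiholomorphic involution, the real topological string \cite{W2} also counts worldsheets with boundaries and crosscaps. Its amplitudes are indexed by the negative Euler characteristic $\chi$. Assuming the extended anomaly equations of \cite{W1,W2}, Krefl and Walcher \cite{KW} computed the first amplitudes of $K_{\PP^2}$ and observed a gap with new leading coefficients. A formula for these was proposed in \cite{KPW,KW2}; see \cite{MS} for a recent account. Even with this gap, direct integration is incomplete, because the real amplitudes have poles at the orbifold point and (iii) fails.

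\subsection{Real local $\PP^2$ and toric threefolds}\label{s:results}

Let $\RGW_\chi(Q)$ be the real amplitudes of $K_{\PP^2}$, defined by the localisation formula of \cite{KW} (Definition~\ref{d:rgw} with $\nu=1$). We normalise them so that their oriented closed part is $\frac12(-1)^{g-1}\mathrm{GW}_g$ when $\chi=2g-2$. The mirror curve is
\begin{equation}\label{e:curve}
z_1+z_2+z_3+\kappa=0,\quad z_1z_2z_3=1,\qquad x=\log(z_1/z_2),\quad y=\tfrac12\log z_3 .
\end{equation}
It has two points $p^\pm$ with $z_1=-z_2$, which are ordered by a choice of $\kappa^{1/2}$. A \emph{frame} is a cycle $\alpha$ and a chain $\gamma$ from $p^-$ to $p^+$, with complex coefficients. Put
\[
t=\frac1{2\pi i}\oint_\alpha y\,dx,\quad \cT=\frac14\int_\gamma y\,dx,\quad
\sS=\frac{t''}{t'},\quad \sD=\cT''-\sS\cT',\quad \sC=-\frac{9}{2(\kappa^3+27)} .
\]
A prime is the $\kappa$-derivative in a locally constant frame, and we require $t'\ne0$. Each frame evaluates the ring
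\[
\mathcal R=\C[\kappa^{\pm1/2},(\kappa^3+27)^{-1}][\sS,\sD].
\]
The large radius frame at $\kappa=\infty$ is described in Section~\ref{s:mirror}. In a \emph{conifold frame} at $\kappa^3=-27$, $\alpha$ is the vanishing cycle and $\gamma$ avoids the node. In an \emph{orbifold frame} at $\kappa=0$, we have $t'(0)\neq0$ and $\gamma$ is the short path between the colliding points $p^\pm$.

The asymptotic coefficients of the logarithm of the double gamma function with periods $(1,m)$ are, up to sign,
\begin{equation}\label{e:c}
c_\chi(m,k)=-(\chi-1)!\;[\theta^\chi]\;\frac{e^{-k\theta}}{4\sinh(\theta/2)\sinh(m\theta/2)},\qquad\chi\ge1 .
\end{equation}
In terms of Bernoulli and Euler numbers,
\[
c_{2g-2}(1,0)=\frac{B_{2g}}{2g(2g-2)},\qquad
2c_{2g-2}(2,0)=\frac{B_{2g}}{2g(2g-2)}-\frac{(2^{2g}-1)B_{2g}-gE_{2g-2}}{2^{2g+1}g(g-1)},
\]
and $c_\chi(m,0)=0$ for odd $\chi$. The last fraction is the contribution of the unoriented surfaces.

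\begin{conj}[Real conifold gap \cite{KW,KPW,KW2}]
For $\chi\ge1$, the series $\RGW_\chi$ is the large radius value of an element of $\mathcal R$ whose value in a conifold frame is $c_\chi(2,0)\,t^{-\chi}+O(1)$.
\end{conj}

Our main result covers all smooth semi-projective toric Calabi--Yau threefolds with an involution for which the circle action used in localisation fixes no compact curve pointwise. We let $G$ be the group generated by the involution, and we allow $G=1$.

\begin{thmA}[= Theorem~\ref{t:gap}]
Consider a nodal degeneration of the mirror curve, regular in the sense of Definition~\ref{d:reg}. For every $\chi\ge1$, the amplitude in a conifold frame is
\[
\sum_{i\in\{\mathrm{nodes}\}/G}c_\chi(|G_i|,k_i)\,t_i^{-\chi}+\text{a holomorphic function}.
\]
Here $t_i$ is the vanishing period and $G_i$ the stabiliser of the node. The constant $k_i$ vanishes if $\gamma$ avoids the nodes.
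\end{thmA}

For $G=1$ and $K_{\PP^2}$ this is Brini's theorem, where $t_{\rm CF}^2=-3t^2$. The new case is $|G|=2$. For $K_{\PP^2}$ it proves the conjecture, and we obtain the following complete solution.

\begin{thmB}
For $\chi\geq1$ the following hold.
\begin{enumerate}
\item There is a unique $\cG_\chi\in\mathcal R$ with large radius value $\RGW_\chi$.
\item Put $\cG_{-1}'=\cT'$ and $\cG_0'=\dfrac{\sD^2}{2\sC}-\dfrac{\sS}2-\dfrac{5\kappa^2}{16(\kappa^3+27)}-\dfrac1{16\kappa}$. In every frame,
\[
\sC\,\partial_{\sD}\cG_\chi=\cG'_{\chi-1},\qquad
-2\sC\,\partial_{\sS}\cG_\chi=\cG''_{\chi-2}-\sS\,\cG'_{\chi-2}+\sum_{j=0}^{\chi-2}\cG'_j\,\cG'_{\chi-2-j}.
\]
\item \emph{(Airy condition.)} In an orbifold frame, $\mathsf u=\sum_{\chi\ge-1}\hbar^{\chi+1}\cG'_\chi$ satisfies
\[
\hbar\mathsf u'+\mathsf u^2=\mathsf a\,\mathsf u+\mathsf b\qquad\text{for some }\mathsf a,\mathsf b\in\C\{\kappa\}[[\hbar]].
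\]
\item \emph{(Gap.)} In every conifold frame, $\cG_\chi=c_\chi(2,0)\,t^{-\chi}+O(1)$.
\end{enumerate}
Moreover, $(\cG_\chi)_{\chi\ge1}$ is the only sequence in $\mathcal R$ that satisfies \emph{(ii)--(iv)} and whose large radius values vanish at $Q=0$.
\end{thmB}

Part (iii) says that the partition function solves a linear second order equation with regular coefficients and a simple turning point at $\kappa=0$. We know of no earlier statement of this condition.

We take the localisation formula as the definition of the real invariants, as \cite{KW} does. We do not prove that it agrees with the symplectic construction of \cite{GZ}, and we do not treat compact threefolds.

\subsubsection{Strategy of the proof}
There are four steps.
\begin{itemize}
\item We solve the topological recursion on the Gaussian curve with an involution, by splitting the Gaussian Unitary Ensemble into two Laguerre ensembles.
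\item We deform any nodal degeneration to a sum of such models without changing the polar part.
\item We identify the localisation sum with the recursion on the mirror curve with its involution.
\item At the orbifold point, we show that the loop equations leave a module of correlators with two generators. This uses the tadpole condition that there is exactly one brane.
\end{itemize}

\subsubsection{Relation to other work}
Comparison with the Gaussian model is the idea of \cite{Br}. Treating two colliding ramification points by a single contour is used in \cite{FCCZ}, and deformations preserving the vanishing period are used in \cite{XY}. The splitting of the Gaussian ensemble is classical \cite{Fo}.

The third step and the anomaly equations serve here as tools, and we prove them in order to be self-contained. They follow the pattern of the oriented case \cite{EO2,FLZ,EMO}. The correction at vertices with a zero weight is that of logarithmic topological recursion \cite{Log}.

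\subsubsection{Organisation of the paper}
Section~\ref{s:tr} reviews the recursion. Section~\ref{s:model} contains the first two steps. Theorem~A is proved in Section~\ref{s:gap} and Theorem~B in Section~\ref{s:p2}.

\section{Review of topological recursion}\label{s:tr}

\subsection{Spectral curves}
A \emph{spectral curve} is a Riemann surface $U$, possibly open or disconnected, with meromorphic forms $dx,dy$ and a symmetric bidifferential $B$. The only pole of $B$ is a double pole on the diagonal with leading coefficient $1$. The set $R$ of zeros of $dx$ is finite, the zeros are simple, and $dy$ is holomorphic and non-zero there. Let $\iota$ be the local deck involution of $x$. Starting from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, define
\begin{equation}\label{e:tr}
\omega_{g,n+1}(p_0,I)=\sum_{r\in R}\Res_{p=r}\frac{\frac12\int_{\iota p}^pB(p_0,\cdot)}{\omega_{0,1}(p)-\omega_{0,1}(\iota p)}
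\Big[\omega_{g-1,n+2}(p,\iota p,I)+{\sum}'\omega_{g_1}(p,I_1)\,\omega_{g_2}(\iota p,I_2)\Big].
\end{equation}
The sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting $\omega_{0,1}$. We call $(g,n)$ \emph{stable} if $2g-2+n>0$.

We write $\omega(\dots,J)$ for the result of applying a linear functional $J$ in one variable. A form $\vartheta$ holomorphic near $R$ defines the functional
\[
\vartheta^*(\omega)=\sum_{r\in R}\Res_r\;\omega\int_r\vartheta .
\]
For $g\ge2$ put $F_g=\omega_{g,0}=\omega_{g,1}(\omega_{0,1}^*)/(2-2g)$. We use the following known facts.

\begin{prop}\label{p:tr}\
\begin{enumerate}
\item \cite{EO,BEO} The stable $\omega_{g,n}$ are symmetric and residue-free, with poles only on $R$. They satisfy $\omega_{g,n}(\dots,p)=\omega_{g,n}(\dots,B(p,\cdot)^*)$. Their $\iota$-even parts are holomorphic at $R$. The bracket in \eqref{e:tr}, with $\omega_{0,1}$ restored, has double zeros on $R$.
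\item \cite{Ey,DOSS} Add to $B$ a symmetric $b$ holomorphic near $R\times R$. The new value of a stable $\omega_{g,n}(\vartheta_1^*,\dots,\vartheta_n^*)$ is the sum over stable graphs of type $(g,n)$, weighted by $1/|\mathrm{Aut}|$, with the old forms at the vertices, $b^{**}$ on the edges and $\vartheta_i^*$ on the legs.
\item \cite[Thm.~5.1]{EO}, \cite[Thm.~2.9]{BEO} In a family, let a dot be the derivative at fixed $x$, and put $\eta=\dot\omega_{0,1}$. If $\dot B=\omega_{0,3}(\cdot,\cdot,\eta^*)$, then $\dot\omega_{g,n}=\omega_{g,n+1}(\dots,\eta^*)$ for all stable $(g,n)$. The hypothesis holds if $x$ and $B$ are fixed. By Rauch's formula it also holds for the normalised kernel of a compact curve on which $dx$ has constant periods and at most simple poles.
\item \cite[Prop.~5.5]{ABDKS} Regard $\sum_g\hbar^{2g-2+n}\omega_{g,n}$, without $\omega_{0,1}$, as the cumulants of a formal random form $\omega$. For $k\in\C$ put
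\[
\mathcal Y_k(p)=\;:\!\exp\int_{x(p)-k\hbar/2}^{x(p)+k\hbar/2}(\hbar^{-1}\omega_{0,1}+\omega)\!:\,,
\]
where the colons subtract $dx\,dx'/(x-x')^2$ from each self-contraction. Then the expectation of $(\mathcal Y_k(p)+\mathcal Y_k(\iota p))\,\omega(p_1)\cdots\omega(p_n)$ is holomorphic in $p$ at $R$, to every order in $\hbar$.
\end{enumerate}
\end{prop}

\subsection{Involutions}
Let $\sigma$ be a holomorphic involution of $U$ preserving $B$, with $\sigma^*dx=-dx$ and $\sigma^*dy=-\varepsilon\,dy$ for a sign $\varepsilon$. Since $dx$ has even order at a fixed point, $G=\{1,\sigma\}$ acts freely on $R$. Let $\sigma$ act on $1$-forms by $\varepsilon\sigma^*$, and put
\[
B_G=B+(1\otimes\sigma)B .
\]
Define $\omega^G_{g,n}$ by \eqref{e:tr}, with $B_G$ in place of $B$ and one residue for each orbit in $R$. By induction these forms are invariant in each variable, and the residues at $r$ and $\sigma r$ agree. So the choice of representatives is immaterial.

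For invariant $\vartheta$, the sum in $\vartheta^*$ now also runs over $R/G$. Small discs around the representatives form an ordinary spectral curve, so Proposition~\ref{p:tr} applies. Rauch's formula for $B_G$ follows from that for $B$ by summing over $G$. For $G=1$ we set $B_G=B$.

\section{The real conifold model}\label{s:model}

\subsection{The Gaussian curve}
Take
\[
x=z+t/z,\qquad y=-\tfrac12(z-t/z),\qquad B=\frac{dz\,dz'}{(z-z')^2}.
\]
Let $G$ be trivial, or generated by $z\mapsto-z$ (with $\varepsilon=1$), or by $z\mapsto-t/z$ (with $\varepsilon=-1$). Put $\delta=(dz/z)^*$.

\begin{prop}\label{p:model}
For $\chi\ge1$, $\displaystyle\sum_{2g-2+n=\chi}\frac{k^n}{n!}\,\omega^G_{g,n}(\delta,\dots,\delta)=c_\chi(|G|,k)\,t^{-\chi}$.
\end{prop}

\begin{proof}
On stable forms $\delta=|G|^{-1}\int_\infty^0$. Since $\partial_t\omega_{0,1}=dz/z$, Proposition~\ref{p:tr}(iii) gives $\omega^G_{g,n}(\delta,\dots,\delta)=\partial_t^nF_g^G$. For $g=0,1$ this defines the derivatives that we need. The left side of the claim is thus the coefficient of $\hbar^\chi$ in $F^G(t+k\hbar)$, where $F^G=\sum\hbar^{2g-2}F^G_g$. For $G=1$ the claim follows from the known values \cite{IKT}
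\[
\partial_t^3F_0=1/t,\qquad \partial_tF_1=-1/(12t),\qquad F_g=c_{2g-2}(1,0)\,t^{2-2g}.
\]

Let $|G|=2$. The two kernels $B_G$ differ by $\pm dx\,dx'/(x+x')^2$. This is $\iota$-even, so it contributes nothing in Proposition~\ref{p:tr}(ii), and we may take $\varepsilon=1$. We show that
\begin{equation}\label{e:cosh}
\cosh(\hbar\partial_t/2)\sum_g\hbar^{2g}\omega^G_{g,1}=\sum_g\hbar^{2g}\omega_{g,1}.
\end{equation}
Applying $\partial_t^2$ and $\int_\infty^0$ then gives $2\cosh(\hbar\partial_t/2)\,\partial_t^3F^G=\partial_t^3F$. By homogeneity in $t$ and $\sinh\theta=2\sinh(\theta/2)\cosh(\theta/2)$, this proves the claim.

The forms $\omega^G_{g,n}$ descend to the $z^2$-line, whose standard kernel is $B_G$. This line is a double cover of the line with coordinate $w=x^2$, branched at $w=4t$ and $w=0$. The stable forms have poles only over $4t$, and are therefore $\iota$-odd. Write $\omega^G_{g,n}=W_{g,n}\prod dw_i$, after subtracting $dw\,dw'/(w-w')^2$ from $B_G$. By homogeneity we may put $\hbar=1$ and $W=\sum_gW_{g,n}$. Consider
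\[
\mathcal Q=W(w,w,I)+\sum_{I_1\sqcup I_2=I}W(w,I_1)W(w,I_2)+\sum_{j\in I}\partial_{w_j}\frac{W(w,I\setminus j)-W(w_j,I\setminus j)}{w-w_j}.
\]
In each genus, $\mathcal Q$ is the restored bracket of \eqref{e:tr} divided by $-dw^2$, with its principal parts at the $w_j$ removed. So it is rational in $w$, bounded at infinity and regular at $4t$. At $w=0$ it has at most a simple pole, apart from the term $W_{0,2}(w,w)=t^2/(w^2(w-4t)^2)$. Hence
\begin{equation}\label{e:vir}
[w^{-m-2}]\,\mathcal Q=\tfrac1{16}\,\delta_{m,0}\,\delta_{I,\emptyset}\qquad(m\ge0).
\end{equation}
At infinity $W(w,I)=\delta_{I,\emptyset}(-\frac14+\frac t{2w})+O(w^{-2})$. Given this, \eqref{e:vir} determines all coefficients of $W$ as polynomials in $t$, by induction on their total degree.

Now take the Laguerre measure $\prod_{i<j}(w_i-w_j)^2\prod_{i=1}^Nw_i^ae^{-w_i/2}dw_i$ on $\mathbb R_{>0}^N$. Integrate by parts with $\sum_i\partial_{w_i}w_i^{m+1}$. The cumulants of
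\[
\sum_i\frac1{w-w_i}+\frac a{2w}-\frac14
\]
then satisfy \eqref{e:vir} with $a^2/4$ in place of $1/16$, and with $t=2N+a$. For $l\geq1$ let $\mu_l(t)=[w^{-l-1}]W(w)$. It follows that $\mu_l(2N+a)$ is the mean of $\sum w_i^l$ for both $a=\frac12$ and $a=-\frac12$.

The one-point density of the Gaussian ensemble of size $2N$ is the sum of the squares of the first $2N$ Hermite functions. Under $w=x^2$, the even ones give the Laguerre density with $a=-\frac12$ and the odd ones that with $a=\frac12$. So the Gaussian mean of $\operatorname{tr}M^{2l}$ is $\mu_l(t-\frac12)+\mu_l(t+\frac12)$ at $t=2N$. These means are the coefficients of $\sum_g\omega_{g,1}$, and they are polynomial in $t$. As $dw/w^{l+1}=2\,dx/x^{2l+1}$, we obtain \eqref{e:cosh}.
\end{proof}

\subsection{Nodal families}
Consider spectral curves with a $G$-action, depending on a parameter $s$ near $0\in\C^b$. Suppose that they are disjoint unions of discs and necks. Each disc contains one zero of $dx$, and remains a spectral curve at $s=0$. The necks are
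\[
N_i=\{v^2=x_i^2-4a_i(s),\ |x_i|<\rho\},\qquad dx_i=dx,\quad a_i(0)=0,\quad a_i\not\equiv0 .
\]
On $N_i$ the $\iota$-odd part of $\omega_{0,1}$ is $M_i(x_i,s)\,v\,dx$, with $M_i$ holomorphic and nowhere zero. Let $\alpha_i$ be the core circle.

Call a multidifferential \emph{tame} if it is holomorphic in $s$ and in its arguments near $s=0$, as long as the arguments avoid the nodes and zeros of $dx$ of the central fibre. For $B$ we allow the diagonal pole.

\begin{thm}\label{t:local}
Suppose that $B$ is tame and has zero $\alpha_i$-periods. Let $\vartheta$ be a tame invariant form, holomorphic on the smooth fibres. Let $2\pi i\,t_i$ and $2\pi i\,k_i$ be the $\alpha_i$-periods of $\omega_{0,1}$ and $\vartheta$. Then for $\chi\ge1$,
\[
\sum_{2g-2+n=\chi}\frac1{n!}\,\omega^G_{g,n}(\vartheta^*,\dots,\vartheta^*)-\sum_{i\in\{\mathrm{necks}\}/G}c_\chi(|G_i|,k_i)\,t_i^{-\chi}
\]
is holomorphic at $s=0$.
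\end{thm}

\begin{proof}
\emph{Step 1: the stable forms $\omega^G_{g,m+n}(p_1,\dots,p_m,\vartheta^*,\dots,\vartheta^*)$ with $m\ge1$ are tame.}
They satisfy \eqref{e:tr}, with $B_G(p,\vartheta^*)$ read as $\vartheta(p)$. Write the sum over $R/G$ as $|G|^{-1}\sum_R$, and choose smaller necks that do not contain the $p_j$. The kernel in \eqref{e:tr} is single-valued on each of them, because $B_G$ has no period there.

The integrand has poles in such a neck only at the two points of $R$, with one exception. If $\sigma$ acts on $N_i$ by $(x_i,v)\mapsto(-x_i,-v)$, then $B_G(p,\iota p)$ has principal part $-dx^2/4x_i^2$ at $x_i=0$. We cancel it by adding $dx^2/4x_i^2$ to the bracket, which does not change the residues on $R$.

All residues therefore become integrals over fixed circles away from the nodes and from $R$. Induction on $2g-2+m+n$ proves the claim.

\emph{Step 2: deformation.}
Write $x_i=z+a_i/z$ and $v=z-a_i/z$, and orient $\alpha_i$ anticlockwise in $z$. Interpolate linearly between the given data and
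\[
M_i^0=-\frac{t_i}{2a_i},\qquad B^0=\frac{dz\,dz'}{(z-z')^2},\qquad\vartheta^0=k_i\frac{dz}z .
\]
On a disc we take $z=\sqrt{x-x(r)}$ and $\vartheta^0=0$. Between different components we take $B^0=0$. These data are $G$-invariant. Since $t_i=-2a_i(M_i(0,s)+O(a_i))$, the function $M_i^0$ is holomorphic, and the interpolated $M_i$ has no zeros once $\rho$ is small. So Step~1 applies uniformly along the interpolation.

The variations of $\omega_{0,1}$, $\vartheta$ and $B$ are tame and holomorphic, and have no periods on the necks. Such a $1$-form equals $d(f(z)+h(a_i/z))$ with $f(0)=h(0)=0$. The series $f$ and $h$ are given by Cauchy integrals over the two boundary circles, so this primitive is tame. The same argument in each variable gives a tame double primitive of $B-B^0$.

By Proposition~\ref{p:tr}(ii) and (iii), the derivative of $\omega^G_{g,n}(\vartheta^*,\dots,\vartheta^*)$ along the interpolation is a sum of residues of these primitives against the forms of Step~1 with $m=1,2$. These residues are again integrals over fixed circles. So the derivative is holomorphic at $s=0$.

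It remains to treat the data $M^0,B^0,\vartheta^0$. The orbits of components now decouple. The discs contribute holomorphic functions. After rescaling $z$, an orbit of necks is the model of Proposition~\ref{p:model} for the group $G_i$.
\end{proof}

\section{The conifold gap}\label{s:gap}

\subsection{Real Gromov--Witten invariants}
Let $X$ be the toric Calabi--Yau threefold given by a regular unimodular triangulation of a lattice polygon. Let $G$ be trivial, or generated by an affine lattice involution $\sigma$ of the triangulation, with linear part $\sigma_0$ and $\varepsilon=\det\sigma_0$. Composing $\sigma$ with complex conjugation gives an antiholomorphic involution of $X$.

Fix a lattice vector $\xi\ne0$, with $\sigma_0\xi=-\xi$ if $G\neq1$. We assume that \emph{$\xi$ is parallel to no interior edge}, so that its circle action fixes no compact curve pointwise. This can always be arranged if $G=1$ or $\varepsilon=1$. For $K_{\PP^2}$, with rays $(1,0),(0,1),(-1,-1)$, the involution swaps the coordinates and $\xi=(1,-1)$.

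A \emph{flag} $f$ is a triangle $v=(m_0,m_1,m_2)$, labelled anticlockwise, with its side $[m_0,m_1]$. Write
\[
\xi=b_fm_0+a_fm_1+w_fm_2,\qquad a_f+b_f+w_f=0.
\]
These are the tangent weights $a,b,w$ at $v$. Suppose that the side is interior. Then $w_f\ne0$, and there is an opposite flag $\bar f$. Put $q_f=(-1)^{n+1}Q_f$, where $Q_f=Q_{\sigma f}$ is the Novikov variable of the corresponding curve and $\cO(n)\oplus\cO(-n-2)$ is its normal bundle.

Introduce symbols $e_{f,d}$ for interior flags $f$ and $d\ge1$, with $\sigma e_{f,d}=\varepsilon^{d-1}e_{\sigma f,d}$. For flags at the same triangle put
\begin{gather*}
V_g(e_{f_1,d_1},\dots,e_{f_n,d_n})=(-1)^{g-1}(abw)^{n-1}\int_{\overline M_{g,n}}\Lambda(a)\Lambda(b)\Lambda(w)\prod_i\frac{D_{f_i,d_i}}{w_{f_i}/d_i-\psi_i},\\
D_{f,d}=\frac{\prod_{j=1}^{d-1}(j+da_f/w_f)}{w_f\,(d-1)!},\qquad \Lambda(u)=\sum_j(-1)^j\lambda_ju^{g-j}.
\end{gather*}
Unstable integrals have their usual values, and indeterminate values are limits within $a+b+w=0$. The tensor $V_g$ has degree zero in the weights, and exchanging $a_f$ and $b_f$ multiplies $D_{f,d}$ by $(-1)^{d-1}$. So $V_g$ is $G$-invariant. Finally put
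\[
P=-\sum_{f,d}\frac{q_f^d}d\,e_{f,d}\otimes e_{\bar f,d},\qquad P_G=P+(1\otimes\sigma)P,\qquad
\Delta=\nu\sum_{\sigma f=\bar f}\ \sum_{d\text{ odd}}\frac{q_f^{d/2}}d\,e_{f,d}.
\]
For $G=1$ we set $P_G=P$ and $\Delta=0$.

\begin{defn}\label{d:rgw}
The series $\sum_\chi\hbar^\chi\RGW_\chi$ is the sum over connected Feynman graphs, weighted by $1/|\mathrm{Aut}|$, with $n$-valent vertices $|G|^{-1}\hbar^{2g-2+n}V_g$ for $n\geq1$, edges $P_G$, and unlabelled legs $\Delta$.
\end{defn}

For $G=1$ this is the virtual localisation formula for $\sum(-1)^{g-1}\hbar^{2g-2}\mathrm{GW}_g$, with the factors $D_{f,d}$ moved from the edges to the vertices. For $|G|=2$ it is the sum over localisation graphs with an involution that fixes no vertex and no edge of even degree. The factor $|G|^{-1}$ accounts for choosing one vertex from each pair. The term $(1\otimes\sigma)P$ gives the Klein edges, and $\Delta$ gives the discs. For $K_{\PP^2}$ this is the prescription of \cite{W2,KW}, and we use the same rules for general $X$. The variable $\nu$ counts boundaries, and the real topological string is $\nu=1$.

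\subsection{Higher genus mirror symmetry}\label{s:mirror}
Let $\Sigma$ be the compactification of $H=\sum_mc_mz^m=0$, where $c_{\sigma m}=c_m$. The rule $z^m\mapsto z^{\sigma_0m}$ gives an involution of $\Sigma$. Put $x=\log z^\xi$ and $y=\log z^\eta$, where $\eta$ is rational, $\eta\wedge\xi=1$ and $\sigma_0\eta=-\varepsilon\eta$.

Near large radius take $c_m=\bar c_ms^{2\phi(m)}$ with $s$ small. Here the $\bar c_m$ are non-zero invariant constants, and $\phi$ is an invariant integral convex function inducing the triangulation. Following \cite{PR}, let $\log\tilde c_m$ be the mean of $\log(H/z^m)$ over a compact torus on which $c_mz^m$ dominates. Put $M_m=\tilde c_mz^m$. The mirror map sends the class of a curve $C$ to $Q=\prod_m\tilde c_m^{\,D_m\cdot C}$, where the $D_m$ are the toric divisors.

The curve $\Sigma$ is glued from pieces $U_v$ close to the pairs of pants $\Sigma_v=\{M_{m_0}+M_{m_1}+M_{m_2}=0\}$. Put
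\[
y_f=\log(-M_{m_1}/M_{m_0}),\qquad u_f=-(M_{m_2}/M_{m_0})\,e^{y_fa_f/w_f}.
\]
On the neck of an interior flag, $u_f$ is a coordinate, and
\begin{equation}\label{e:neck}
w_f\,du_f/u_f=dx,\qquad u_fu_{\bar f}=q_f,\qquad y_{\bar f}=-y_f,\qquad\sigma^*u_{\sigma f}=\varepsilon u_f .
\end{equation}
Moreover, $y-y_f/w_f$ is an affine function of $x$.

There are two kinds of marked points. The \emph{brane points} $p^\pm$ are the points $u_f=\pm q_f^{1/2}$ on the necks with $\sigma f=\bar f$. They satisfy $e^{4x}=1$, so they continue algebraically in the $c_m$. The \emph{logarithmic points} $\ell$ are the punctures at which $dx$ has no pole. For these put
\[
L_{\ell,g}(\omega)=-\beta_g\,(\Res_\ell dy)^{1-2g}\,\partial_x^{2g-2}(\omega/dx)(\ell),\qquad\sum_g\beta_g\theta^{2g}=\frac{\theta/2}{\sinh(\theta/2)} .
\]

A \emph{frame} consists of an invariant Lagrangian $\mathcal A\subset H_1(\Sigma,\C)$ and a chain $\gamma$ with boundary $\sum(p^+-p^-)$. We require that no non-zero holomorphic form has zero $\mathcal A$-periods. Let $B$ be the kernel with zero $\mathcal A$-periods. For $\chi\ge1$ define the amplitude in this frame by
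\begin{equation}\label{e:F}
\cF_\chi=[\hbar^\chi]\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\,\omega^G_{g,n}(J,\dots,J),\qquad
J=\frac\nu4\int_\gamma+\frac1{|G|}\sum_{\ell,\,g\ge1}\hbar^{2g-1}L_{\ell,g}.
\end{equation}
Every unstable term that contributes contains some $L_{\ell,g}$. In those terms we discard the singular part $(\Res_\ell dy)\log(x-x(\ell))\,dx$ of $\omega_{0,1}$ at $\ell$, and the singular part $dx\,dx'/(x-x')^2$ of $B$ at $(\ell,\ell)$.

In the \emph{large radius frame}, $\mathcal A$ is spanned by the necks, and $\gamma$ consists of half-circles $|u_f|=|q_f|^{1/2}$.

\begin{prop}\label{p:mirror}
For $\chi\geq1$, the Taylor series in $s$ of $\cF_\chi$ in the large radius frame equals $\RGW_\chi$ under the mirror map, up to an additive constant.
\end{prop}

\begin{proof}
Bound the $U_v$ by circles $|u_f|=\rho$ of fixed small radius. For $d\in\mathbb Z$, let $e_{f,d}$ extract the coefficient of $u_f^d\,du_f/u_f$ on that circle. When we apply it to $\omega_{0,1}$, we use the representative $y_f\,du_f/u_f$. By \eqref{e:neck}, $\sigma$ acts on these functionals as it does on the symbols, and
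\begin{equation}\label{e:glue}
e_{f,-d}=-q_f^d\,e_{\bar f,d}\qquad\text{on forms holomorphic on the neck.}
\end{equation}
Integrating Laurent series gives $\Delta=\frac\nu2\int_\gamma$ on such forms with zero period.

\emph{Step 1: vertices.}
On $\Sigma_v$ let $z=-M_{m_2}/M_{m_0}$ and $d\zeta=dz/(w+bz)^2$. If $abw\ne0$, the mirror theorem for $\C^3$ \cite{Ch,Zh,EO2} says that the stable forms of $\Sigma_v$ are
\[
\omega^v_{g,n}=(-1)^{g-1}(abw)^{n-1}\int_{\overline M_{g,n}}\Lambda(a)\Lambda(b)\Lambda(w)\prod_id\big[(1-\psi_i\partial_x)^{-1}\zeta(p_i)\big].
\]
Lagrange inversion gives $e_{f,d}(d\zeta)=d\,D_{f,d}/w_f$ for each flag at $v$. Hence $\omega^v_{g,n}=V_g$ on the $e_{f,d}$ with $d>0$. This also holds for $(0,1)$, by Lagrange inversion. It holds for $(0,2)$ by Rauch's formula $(\partial_x+\partial_{x'})\omega^v_{0,2}=-abw\,d\zeta\,d\zeta'$.

If $abw=0$, then $\Sigma_v$ has a logarithmic point $\ell$ and no ramification. Only $V_0$ with $n\le2$ and $V_g$ with $n=1$ survive. Mumford's relation and the $\lambda_g$ integral \cite{FP} give $V_g(e_{f,d})=\omega^v_{0,2}(e_{f,d},L_{\ell,g})$ for $g\ge1$. Indeed, when $a_f=0$ both sides are $-\beta_gd^{2g-1}$. We may therefore replace these univalent vertices by bivalent vertices of genus zero with a leg $L_{\ell,g}$. The legs now carry $|G|J$. Graphs that consist of a single vertex with only such legs are constants.

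\emph{Step 2: the mean of $y_f$ vanishes.}
Regard $H/z^{m_0}$ as a function of $Z=z^{m_1-m_0}$, with a complementary monomial held on a circle. Take an annulus whose boundary circles are dominated by the terms $m_0$ and $m_1$. On it, $H/z^{m_0}=(Z-Z_0)e^h$ with $h$ holomorphic. So $\log\tilde c_{m_0}$ is the mean of $\log(-Z_0)+h$, and $\log\tilde c_{m_1}$ is the mean of $h$. Hence $y_f$ has mean zero.

For an interior side this says $e_{f,0}(\omega_{0,1})=0$. For a boundary side it says that $y_f$ vanishes at the puncture.

\emph{Step 3: trees.}
Cap off $U_v$ with the discs $|u_f|\le\rho$. The result is a sphere on which $dx$ has the same residues as on $\Sigma_v$. Identify it with $\Sigma_v$ by matching the three marked points. This preserves $dx$, and by Step~2 it preserves $x$ if $abw=0$. Let $\hat B$ be the direct sum of the kernels of these spheres, and let $\hat\omega_{g,n}$ be the forms of $(\bigsqcup U_v,x,y,\hat B)$.

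Interpolate linearly, with parameter $\lambda\in[0,1]$, from the functions $(x,y)$ of $\Sigma_v$ to those of $\Sigma$. Keep the same expressions for $u_f$ and $y_f$ in terms of $x$ and $y$. Put
\[
\tau^\lambda=\sum_{f,\,d>0}\tfrac1d\,e_{f,-d}(\omega^\lambda_{0,1})\,e_{f,d}.
\]
This is a contour integral over the boundary. It is $O(s)$, and $\tau^0=0$.

By Step~2, $\dot\omega^\lambda_{0,1}$ is holomorphic on $U_v$ and has no periods. So it equals $\hat B(\cdot,\dot\tau^\lambda)$, because the difference extends holomorphically to the sphere. By Proposition~\ref{p:tr}(iii), the power series $\sum_k\frac1{k!}\omega^\lambda_{g,n+k}(\dots,(\tau^1-\tau^\lambda)^{\otimes k})$ in $s$ is independent of $\lambda$. With $\tau=\tau^1$ this gives
\[
\hat\omega_{g,n}=\sum_k\tfrac1{k!}V_g(\dots,\tau^{\otimes k}),
\]
up to a constant if $n=0$. By \eqref{e:glue} and invariance,
\[
\tau=P\hat\omega_{0,1}=|G|^{-1}P_G\,\hat\omega_{0,1}.
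\]
This is the fixed point equation for the sum over rooted trees of genus zero without legs. So summing over such trees replaces $V_g$ by $\hat\omega_{g,n}$.

\emph{Step 4: chains.}
The argument just used for $\dot\omega_{0,1}$, together with \eqref{e:glue}, gives $B-\hat B=\hat BPB$ on $\bigsqcup U_v$. Iterating, we obtain the sewing formula (cf.\ \cite{Ya})
\[
B=\hat B+\hat B\hat P\hat B,\qquad\hat P=P+P\hat BP+\cdots .
\]
Since $P$ and $\hat B$ commute with $G$, summing over chains of bivalent vertices of genus zero replaces $P_G$ by $\hat P_G$. It replaces the legs by $(1+\hat P\hat B)|G|J$.

What remains is a sum over stable graphs with vertices $|G|^{-1}\hat\omega_{g,n}$. These are supported on triangles with $abw\ne0$, which $G$ permutes freely. Proposition~\ref{p:tr}(ii), applied to $B_G-\hat B$ on one triangle from each orbit, identifies this sum with the stable part of \eqref{e:F}. Trees with one or two legs give the unstable part, with $\omega^v_{0,1}$ and $\hat B$ subtracted at $\ell$. This differs from our subtraction by a constant.
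\end{proof}

\subsection{Proof of the gap}
As in \cite{Br,FCCZ}, the conifold amplitudes are obtained by changing the frame in \eqref{e:F}.

\begin{defn}\label{d:reg}
Consider a holomorphic family of invariant mirror curves over a neighbourhood of $0\in\C^b$, with smooth general fibre. It is a \emph{regular nodal degeneration} if the central fibre has the following properties.
\begin{itemize}
\item It meets the toric boundary transversally, away from the fixed points.
\item Its singularities are nodes, and $dx$ is non-zero on each of their branches.
\item The zeros of $dx$ are simple. They and the brane points lie in the torus, and no brane point is a node or a zero of $dx$.
\end{itemize}
A \emph{conifold frame} is one in which $\mathcal A$ is rational and contains all vanishing cycles $\alpha_i$.
\end{defn}

Put $\vartheta=B_G(\cdot,J)$ and $k_i=\frac1{2\pi i}\oint_{\alpha_i}\vartheta$. The number $k_i$ depends only on $\nu$ and on the intersections of $\gamma$ with $\alpha_i$ and $\sigma\alpha_i$.

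\begin{thm}\label{t:gap}
For a regular nodal degeneration, a conifold frame and any $\chi\ge1$, the function
\[
\cF_\chi-\sum_{i\in\{\mathrm{nodes}\}/G}c_\chi(|G_i|,k_i)\,t_i^{-\chi},\qquad t_i=\frac1{2\pi i}\oint_{\alpha_i}y\,dx,
\]
is holomorphic at the origin. If $\gamma$ avoids the nodes, then all $k_i$ vanish, and the coefficient of $\nu^h$ in $\cF_\chi$ is holomorphic for every $h>0$.
\end{thm}

\begin{proof}
By Weierstrass preparation in $y$, and then in $x$, the family near a node is a neck of the kind considered in Theorem~\ref{t:local}.

A section of the dualising sheaf of the central fibre with zero $\mathcal A$-periods has no residues at the nodes. It is then holomorphic on the normalisation, with zero periods on a rational Lagrangian, so it vanishes. Thus sections of the relative dualising sheaf with prescribed principal parts and $\mathcal A$-periods exist uniquely and vary holomorphically. This shows that $B$ and $\vartheta$ are tame near the nodes and near $R$, and that the unstable terms of \eqref{e:F} are holomorphic.

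On stable forms $J=\vartheta^*$. Apply Theorem~\ref{t:local}, truncating $\vartheta$ in $\hbar$ and treating that $\hbar$ as one more parameter.
\end{proof}

\begin{rmk}
For the resolved conifold with $\nu=1$, the node separates $p^+$ from $p^-$, and $k=\pm\frac12$. The function in \eqref{e:c} becomes $\frac18\sinh^{-2}(\theta/2)\mp\frac14(\sinh\theta)^{-1}$. These are the oriented and crosscap terms of \cite{SV}.
\end{rmk}

\section{Direct integration for real local $\PP^2$}\label{s:p2}

Now $|G|=2$, $\varepsilon=-1$ and $\nu=1$, and we drop the superscript $G$. With $Y=e^y$, the curve \eqref{e:curve} and its holomorphic form are
\[
Y^3+\kappa Y+2\cosh(x/2)=0,\qquad\varpi=\partial_\kappa\omega_{0,1}=-\frac{dx}{3Y^2+\kappa}=\frac{dY}{\sinh(x/2)} .
\]
There is one logarithmic point $\ell$, at $Y=0$. The set $R$ is the single orbit $3Y^2=-\kappa$, and $p^\pm$ lie at $Y^2=-\kappa$. The degenerations at $\kappa^3=-27$ are regular, and both points of $R$ tend to the node.

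\subsection{Finite generation and the anomaly equations}
Write $J_0=\frac14\int_\gamma$ and $\vartheta_0=B_G(\cdot,J_0)$. Let $\beta$ be a cycle dual to $\alpha$, and put $j=\frac{t'}2\oint_\beta$, so that $B_G(\cdot,j)=\varpi$. Set
\[
\mathbf W_m=\sum_{g,n}\frac{\hbar^{2g-2+m+n}}{n!}\,\omega_{g,m+n}(\dots,J^{\otimes n}),
\]
omitting $\omega_{0,1}$. As $x$ is constant at $\ell$ and $p^\pm$, Proposition~\ref{p:tr}(iii) gives
\begin{equation}\label{e:u}
\mathsf u:=\sum_{\chi\ge-1}\hbar^{\chi+1}\cF'_\chi=\mathbf W_1(j),\qquad\hbar(\mathsf u'-\sS\mathsf u)=(\mathbf W_2-B_G)(j,j).
\end{equation}
For $\chi\le0$ this defines $\cF_\chi'$. We have $\cF'_{-1}=\cT'$. The appendix shows that $\cF'_0=\cG'_0$ and $\varpi^*(\varpi')=\sC$.

\begin{prop}\label{p:hae}
Parts \emph{(i)}, \emph{(ii)} and \emph{(iv)} of Theorem~B hold, and $\cG_\chi-\cF_\chi$ is constant.
\end{prop}

\begin{proof}
Differentiating $\varpi/t'$ gives $\omega_{0,3}(\cdot,j,j)=\varpi'-\sS\varpi$. By Proposition~\ref{p:tr}(i),
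\[
(\varpi'-\sS\varpi)(p)=B_G(p,\cdot)^*(\varpi'),\qquad\sD=\vartheta_0^*(\varpi').
\]
A change of frame adds $b\,\varpi\otimes\varpi$ to $B_G$ and $c\,\varpi$ to $\vartheta_0$, and all $(b,c)$ occur. It changes $(\sS,\sD)$ by $(-b\,\sC,c\,\sC)$. So $\sS$ and $\sD$ are affine coordinates on the pairs $(B_G,\vartheta_0)$, algebraic in $\kappa$.

The amplitude $\cF_\chi$ is polynomial in the jets of $B_G$ and $\vartheta_0$ at $R\cup\{\ell\}$. Its coefficients as a polynomial in $\sS,\sD$ are single-valued algebraic functions of $\kappa^{1/2}$, regular where $\kappa(\kappa^3+27)\ne0$. Thus $\cF_\chi\in\mathcal R$, and Proposition~\ref{p:mirror} provides $\cG_\chi$. Part (iv) is then Theorem~\ref{t:gap}.

For uniqueness, consider the monodromy over the $\kappa^{1/2}$-line on the affine plane of chains $\gamma$. Its linear part is Zariski dense in $SL_2$, since the family is not isotrivial. So either its Zariski closure is $SL_2\ltimes\C^2$, or it fixes a chain.

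For a fixed chain, $\int_\gamma\varpi$ would be single-valued in $\kappa^{1/2}$, with at most logarithmic growth at finite points, and $O(\kappa^{-1}\log\kappa)$ at infinity. It would therefore vanish. But near $\kappa=0$ its odd part in $\kappa^{1/2}$ is the integral over the short path, which is $\pm2\kappa^{1/2}+\cdots$. So the monodromy orbit of the large radius frame is Zariski dense, and an element of $\mathcal R$ that vanishes on it is zero.

To prove (ii), first replace $J$ by $J+cj$. To first order this changes $\sD$ by $c\,\sC$ and $\cF_\chi$ by $c\,\cF'_{\chi-1}$, and it fixes $\sS$. This is the first equation.

Next add $b\,\varpi\otimes\varpi$ to $B_G$, keeping $\gamma$ fixed. This changes $(\sS,\sD)$ by $b\,\sC\,(-1,\cT')$ and $\vartheta$ by $b\,\varpi(J)\,\varpi$. By Proposition~\ref{p:tr}(ii), the first order change in $\cF_\chi$ is
\[
\tfrac b2\,[\hbar^\chi]\big(\mathbf W_2(j,j)+\mathbf W_1(j)^2\big).
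\]
Insert \eqref{e:u}. The terms $\cT'\cF'_{\chi-1}$ cancel by the first equation, and the second equation remains.
\end{proof}

\subsection{The Airy condition}
Fix an orbifold frame and replace $x$ by $x-i\pi$. Near $\ell$ the curve is
\begin{equation}\label{e:orb}
Y^3+\kappa Y+2i\sinh(x/2)=0 .
\end{equation}
The function $Y$ is a coordinate there, and $\sigma Y=-Y$. Let $\mathbb D$ be a small disc $|x|<\rho$ around $\ell$. It is a triple cover of the $x$-disc. For small $\kappa$ it contains $R$ and the fibre $x^{-1}(0)=\{\ell,p^+,p^-\}$. The kernel $B$ is holomorphic at $\kappa=0$.

Let $\omega$ now have cumulants $\mathbf W_m$. Proposition~\ref{p:tr}(iv) still holds, as one sees by applying $J$ to the extra variables.

\begin{lem}\label{l:loop}
Let $k\in\{-1,1,2\}$ and let $\kappa\ne0$ be small. The correlators of
\[
E_k(x)=\sqrt{x^2-k^2\hbar^2/4}\ \sum_{p\in\mathbb D,\ x(p)=x}\mathcal Y_k(p)
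\]
with fields $\omega(p_i)$ outside $\mathbb D$ are holomorphic on $|x|<\rho$, to every order in $\hbar$.
\end{lem}

\begin{proof}
Only $x=0$ needs checking. Put $x_\pm=x\pm k\hbar/2$. At $p^\pm$ the only singular cumulant is $\mathbf W_1$, which has a simple pole of residue $\pm\frac12$. So the singular factor of $\mathcal Y_k$ is $(x_+/x_-)^{\pm1/2}$.

At $\ell$, the singular part of $\hbar^{-1}\omega_{0,1}+\mathbf W_1$ is $\sum_g\beta_g\hbar^{2g-1}\partial_x^{2g}\log x\,dx$. It contributes
\[
\exp\Big(\frac{\sinh(k\hbar\partial_x/2)}{\sinh(\hbar\partial_x/2)}\log x\Big)=x^{-1},\quad x,\quad x^2-\hbar^2/4\qquad\text{for }k=-1,1,2 .
\]
The self-contraction has singular part $dx\,dx'/(x+x')^2$, which contributes $x/\sqrt{x_+x_-}$. In every case, multiplication by $\sqrt{x_+x_-}$ turns the singular factor into a polynomial.
\end{proof}

For other $\nu$ the residues at $p^\pm$ are $\pm\nu/2$, so this is where we use $\nu=1$.

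Let $\cO=\C\{\kappa\}$. For a germ $f\in\C\{\kappa,Y_1,\dots,Y_n\}$, let $\langle f\rangle$ be the expectation of
\[
(2\pi i)^{-n}\oint\!\cdots\!\oint f\,\omega(p_1)\cdots\omega(p_n).
\]
The integrals run over small nested circles, which enclose $R$, $\ell$ and $p^\pm$ when $\kappa$ is small enough. Contractions with $B_G$ integrate to zero, so the order of the circles is irrelevant. Let $\cM_n$ be the $\cO$-module spanned by the $\langle f\rangle$ with at most $n$ variables. Let $\cM$ be the set of series $\sum_l\hbar^lm_l$ with all $m_l\in\bigcup_n\cM_n$. Put $\mu_n=\langle Y_1\cdots Y_n\rangle$.

\begin{prop}\label{p:rank2}
$\cM=\cO[[\hbar]]+\cO[[\hbar]]\,\mu_1$.
\end{prop}

\begin{proof}
The cumulants other than $B_G$ have all their poles near $\ell$ and have zero $\alpha$-periods. So for $p\in\partial\mathbb D$ they satisfy, in each variable,
\begin{equation}\label{e:repr}
\omega(p)=\frac1{2\pi i}\oint\omega(q)\int_\ell^qB(p,\cdot),
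\end{equation}
where $q$ runs over a smaller circle.

Take a normally ordered monomial of degree $d$ in $\omega/dx$ and its derivatives, with a coefficient holomorphic near $\partial\mathbb D$ and $\kappa=0$. Integrate it over $\partial\mathbb D$, in the presence of $n$ further fields integrated over larger circles. Separate the contractions with $B_G$ and apply \eqref{e:repr} to the rest. This shows that the expectation lies in $\cM_{d+n}$. Modulo $\cM_{d+n-2}$ it is obtained by substituting \eqref{e:repr} for each factor.

Let $\phi$ be a germ in $(\kappa,x,Y_1,\dots,Y_n)$. By Lemma~\ref{l:loop}, the correlator of $\oint\phi E_k\,dx$ with $n$ such fields vanishes. Expand it in $\hbar$. The term of order zero is the integral of the holomorphic form $\phi\,xY^kdx$, so it vanishes. Dividing by $k\hbar$, we get
\begin{equation}\label{e:rel}
\langle\phi\,xY^k\rangle+\frac{k\hbar}2\Big\langle\frac1{2\pi i}\oint_{\partial\mathbb D}\phi\,xY^k\,\frac{:\!\omega^2\!:}{dx}\Big\rangle\ \in\ \hbar\cM_n+\hbar^2\cM .
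\end{equation}
This also holds for $k=0$. Indeed, the poles on $R$ contribute nothing by Proposition~\ref{p:tr}(i), the factor $x$ cancels those at $p^\pm$, and the pole at $\ell$ is $O(\hbar)$.

By Weierstrass division, every germ divisible by $x$ has the form $\sum_{k=0}^2\phi_k\,xY^k$. By \eqref{e:rel} its bracket lies in $\hbar\cM$. A germ that is even in one variable has zero bracket, and an odd germ is congruent modulo $x$ to $Y$ times a germ independent of $Y$. Hence, for $f$ in $n$ variables,
\begin{equation}\label{e:lin}
\langle f\rangle\in c\,\mu_n+\hbar\cM,\qquad c\in\cO,\quad c(0)=\partial_{Y_1}\cdots\partial_{Y_n}f(0).
\end{equation}

Now add the relations \eqref{e:rel} for $k=2,0,-1$, taking $\phi$ to be $Y_1\cdots Y_n$ times $1$, $\kappa$ and $2i\sinh(x/2)$ respectively. The first terms cancel by \eqref{e:orb}. Dividing by $\hbar$ gives $\langle f(q,q')\,Y_1\cdots Y_n\rangle\in\cM_n+\hbar\cM$, where
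\[
f(q,q')=\frac1{2\pi i}\oint_{p\in\partial\mathbb D}\frac{x\,(3Y^2+\kappa)}{dx}\int_\ell^qB(p,\cdot)\int_\ell^{q'}B(p,\cdot).
\]
At $\kappa=0$ we have $3xY^2/dx=(Y^3+\cdots)/dY$. So the mixed derivative of $f$ at the origin is $\Res Y^3\,Y^{-4}\,dY=1$. By \eqref{e:lin}, $\mu_{n+2}\in\cM_n+\hbar\cM$.

Induction on $n$ gives $\cM=\cO+\cO\mu_1+\hbar\cM$. Iterating in $\hbar$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem B}
Put $\psi=\frac12\int_\ell\varpi$. By \eqref{e:u} and \eqref{e:repr},
\[
\mathsf u=\langle\psi\rangle,\qquad\hbar(\mathsf u'-\sS\mathsf u)+\mathsf u^2=\langle\psi(Y_1)\psi(Y_2)\rangle .
\]
Since $\varpi$ does not vanish at $\ell$, Proposition~\ref{p:rank2} and \eqref{e:lin} show that $1$ and $\mathsf u$ generate $\cM$ over $\cO[[\hbar]]$. As $\sS\in\cO$, this proves (iii).

It remains to prove uniqueness. Take two sequences with the stated properties that agree below order $\chi$, and let $f$ be their difference at order $\chi$. By (ii), $f$ is a rational function of $\kappa^{1/2}$. By (iv) it has no pole where $\kappa^3=-27$. It vanishes at infinity.

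In an orbifold frame $\cT'\in\kappa^{1/2}\cO^\times$, so $1$ and $\cT'$ are linearly independent over $\cO$. Hence $\mathsf a=O(\hbar)$, and the coefficients of $\mathsf a$ and $\mathsf b$ up to $\hbar^\chi$ are the same for both sequences. The coefficient of $\hbar^{\chi+1}$ in (iii) then gives
\[
2\cT'f'\in\cO\,\cT'+\cO .
\]
So $f'=O(\kappa^{-1/2})$, and $f$ has no pole at $\kappa=0$. Therefore $f=0$.\qed

\begin{rmk}
As a check, choose the square roots so that $\cT=Q^{1/2}-\frac89Q^{3/2}+\cdots$ at large radius, modulo periods, with $Q^{1/2}\sim\kappa^{-3/2}$. Conditions (ii)--(iv) give
\[
\cG_1=\frac{\sD}{\sC}\,\cG_0'-\frac{\sD^3}{3\sC^2}+\frac{\kappa^{-3/2}}{48}=-\frac1{24}Q^{1/2}+\frac{39}4Q^{5/2}+\cdots,\qquad\cG_2=-\frac{Q}{160}+\cdots .
\]
The coefficient $-1/24$ agrees with the contribution $1/(2\sinh(\hbar/2))$ of the real line. The coefficient $-1/160$ is $-\frac12$ times the oriented invariant of genus two and degree one. Its computation uses both the Airy condition and $c_2(2,0)=-53/3840$.
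\end{rmk}

\appendix
\section{The one-loop amplitude}

By \eqref{e:u},
\[
\cF_0'=\omega_{1,1}(j)+\tfrac12\omega_{0,3}(j,J_0,J_0)+\tfrac12L_{\ell,1}(\varpi).
\]
The last term is $-1/(48\kappa)$.

Let $r\in R$ and $Y_0=Y(r)$, so that $3Y_0^2=-\kappa$. Define a local coordinate $\zeta$ by $2\cosh(x/2)=2Y_0^3-3Y_0\zeta^2$. Then $\iota\zeta=-\zeta$, and
\[
Y=Y_0+\zeta-\frac{\zeta^2}{6Y_0}+\frac{5\zeta^3}{72Y_0^2}+\cdots,\qquad\varpi=g_0(1-3\lambda\zeta^2+\cdots)\,dY,
\]
where $g_0^2=-27/(\kappa^3+27)$ and $\lambda=3\kappa^2/(2(\kappa^3+27))$. From $\partial_\kappa Y=-Y/(3Y^2+\kappa)$ we get
\[
\varpi'=\frac\varpi6\Big(\frac1{(Y-Y_0)^2}+\frac1{(Y+Y_0)^2}\Big),\qquad\varpi^*(\varpi')=\frac{g_0^2}6=\sC .
\]

As $R$ is a single orbit, $\omega_{0,3}$ is a multiple of $B_G(\cdot,r)^{\otimes3}$. Since $\omega_{0,3}(j,j,j)=\sC$ and $\omega_{0,3}(j,j,J_0)=\sD$, the middle term of $\cF_0'$ is $\sD^2/2\sC$.

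For the same reason, $\varpi'-\sS\varpi$ is a multiple of $B_G(\cdot,r)$. So the regular part of $B_G$ at $(r,r)$, in the coordinate $Y$, is $\frac1{4Y_0^2}-3\lambda-6\sS$. Passing to $\zeta$ adds $\frac1{24Y_0^2}$. Thus
\begin{align*}
B_G(p,\iota p)&=-\Big(\frac1{4\zeta^2}+\frac7{24Y_0^2}-3\lambda-6\sS+\cdots\Big)d\zeta^2,\\
\frac{\frac12\int_{\iota p}^p\varpi}{\omega_{0,1}(p)-\omega_{0,1}(\iota p)}&=-\frac{1+\big(2\lambda-\frac1{2Y_0^2}\big)\zeta^2+\cdots}{12\,\zeta\,d\zeta}.
\end{align*}
The residue of the product is
\[
\omega_{1,1}(j)=-\frac\sS2-\frac{5\kappa^2}{16(\kappa^3+27)}-\frac1{24\kappa}.
\]
Adding the three terms gives $\cF_0'=\cG_0'$.

\end{document}
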